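\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\Be{\mathcal{B}}
\def\F{\mathcal{F}}
\def\Oh{\mathcal{O}}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}

\title{The Fox-Wright function near the singularity\\ via Binet's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Fox-Wright series has a finite non-zero radius of convergence, its sum is in general singular at the positive point of the circle of convergence. Karp and Prilepkina found a convergent expansion at this point, with explicit coefficients, assuming that all scaling factors exceed $1/6$. Their proof depends on the analytic continuation and singularity analysis of Fox's $H$ function. We give a short proof that uses only classical formulas for the gamma function and the Gauss function. It combines two facts: absolutely convergent inverse factorial series form a Banach algebra, and Binet's integral for the logarithm of the gamma function belongs to this algebra. The proof also covers scaling factors equal to $1/6$. After a rescaling it gives an expansion of the same form, in a smaller disk, for all positive scaling factors.
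\end{abstract}

\section{Introduction and preliminaries}

Throughout, $\A=(A_1,\ldots,A_p)$ and $\B=(B_1,\ldots,B_q)$ have positive components, $\a\in\C^p$ and $\b\in\C^q$. Inequalities for vectors are read componentwise, $\Gamma(\A s+\a)$ means $\prod_{k}\Gamma(A_ks+a_k)$, and $(x)_n=\Gamma(x+n)/\Gamma(x)$. Powers take their principal values, and $C$ denotes a constant that may change from line to line. The Fox-Wright function is
\begin{equation}\label{eq:Psi}
{}_p\Psi_q(z)={}_p\Psi_q\left(\left.\!\!\begin{array}{c}(\a,\A)\\(\b,\B)\end{array}\right|z\right)
=\sum_{k=0}^{\infty}\frac{\Gamma(\A k+\a)}{\Gamma(\B k+\b)}\frac{z^k}{k!}.
\end{equation}
Its parameters determine the numbers
\begin{gather*}
\Delta=\sum_{j=1}^{q}B_j-\sum_{k=1}^{p}A_k,\qquad
\mu=\sum_{j=1}^{q}b_j-\sum_{k=1}^{p}a_k+\frac{p-q-1}{2},\qquad
\alpha=\min_k\Re(a_k/A_k),
\\
\rho=\prod_{k=1}^{p}A_k^{-A_k}\prod_{j=1}^{q}B_j^{B_j},\qquad
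\nu=(2\pi)^{(p-q-1)/2}\prod_{k=1}^{p}A_k^{a_k-1/2}\prod_{j=1}^{q}B_j^{1/2-b_j}.
\end{gather*}
We only deal with $\Delta=-1$, in which case \eqref{eq:Psi} converges for $|z|<\rho$.

For unit scaling factors, the behavior at $z=\rho$ was found by Gauss for ${}_2F_1$ and by N{\o}rlund \cite{Norlund55} and B\"uhring \cite{Buehring}, among others, for ${}_{q+1}F_q$. General scaling factors were treated by Karp and Prilepkina. Their main theorem \cite[Theorem~2]{KP} assumes $\A,\B>1/6$, $\alpha>0$ and $\mu\notin\Z$. It represents ${}_p\Psi_q(\rho z)$ for $|1-z|<1/2$ as an explicit power series in $1-z$ plus $(1-z)^{\mu}$ times a second such series.

The proof in \cite{KP}, the only one known to us, passes through Fox's $H$ function. It needs the Mellin transform of this function \cite{KP16} and its expansion at the finite singular point \cite{KP17}. That expansion came from an inverse factorial series for a gamma ratio, obtained in \cite{KP18} by Borel summation and N{\o}rlund's convergence theorems. Karp \cite{Karp} corrected and shortened this part by extending a continuation theorem of Braaksma \cite{Braaksma}. On top of this, \cite{KP} uses the asymptotics of $H$ at the origin, the transfer theorem of Flajolet and Odlyzko \cite{FO}, and the asymptotics of ${}_2F_1$ with a large parameter.

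The purpose of this paper is to prove the full theorem without any of these results. We expand the logarithm of a single normalized gamma function in an inverse factorial series. The generating function of this series is elementary, so Cauchy's estimate is enough for absolute convergence. Absolute convergence is preserved by exponentials and products, and so it passes to the whole gamma ratio.

Several ingredients are borrowed. Factorial series for $\log\Gamma$ and the substitution that produces them are due to Binet \cite{Binet}; see \cite{Nemes,VanMieghem} for extensions by Gilbert, Nemes and Van Mieghem. The multiplication of factorial series, on which Lemma~\ref{lm:algebra} rests, belongs to the classical theory of Nielsen \cite{Nielsen} and N{\o}rlund \cite{Norlund14}. Karp and Prilepkina also work with the logarithm of the gamma ratio: they use a closely related kernel in \cite{KP16}, and in \cite{KP18} they exponentiate within a class of asymptotic series. The geometric reason for the number $1/6$ was found by Karp \cite{Karp}. Our last step, applying the connection formula to a series of Gauss functions, follows \cite{KP} and \cite{Buehring}, although we justify it by a direct bound. What we add is the exponentiation of \emph{convergent} series, one gamma factor at a time and in a fixed half-plane, which makes the $H$ function unnecessary.

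We now list the classical formulas to be used. The Bernoulli-N{\o}rlund polynomials are given by $(t/(e^t-1))^{\gamma}e^{xt}=\sum_{k\ge0}\Be_k^{(\gamma)}(x)t^k/k!$, and $\Be_k=\Be_k^{(1)}$. For $c\in\C$ put
$$
E_c(y)=\frac{\Gamma(y+c)}{\sqrt{2\pi}\,y^{y+c-1/2}e^{-y}}.
$$
As $y\to+\infty$, Stirling's series \cite[(5.11.8)]{NIST} and the Tricomi-Erd\'elyi expansion \cite[(5.11.13), (5.11.17)]{NIST} read
\begin{gather}
\log E_c(y)\sim\sum_{m=1}^{\infty}\frac{(-1)^{m+1}\Be_{m+1}(c)}{m(m+1)y^m},\label{eq:Stirling}
\\
\frac{\Gamma(y+\gamma)}{\Gamma(y+1)}\sim\sum_{k=0}^{\infty}(-1)^k\binom{\gamma-1}{k}\Be_k^{(\gamma)}(0)\,y^{\gamma-1-k}.\label{eq:TE}
\end{gather}
Binet's first formula, in the shifted form due to Hermite (see \cite{Nemes}), states that for $\Re y>0$ and $\Re(y+c)>0$
\begin{equation}\label{eq:Binet}
E_c(y)=\exp\int_0^{\infty}e^{-yu}K_c(u)\,du,\qquad
K_c(u)=\frac1u\left(\frac{e^{-cu}}{1-e^{-u}}-\frac1u+c-\frac12\right).
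\end{equation}
(Both $\log E_c(y)$ and the integral vanish at $+\infty$, and both have the second derivative $\psi'(y+c)-1/y+(c-1/2)/y^2$, where $\psi=\Gamma'/\Gamma$.) The function $K_c$ is regular at $u=0$, and its only singularities are simple poles at $u=2\pi ij$, $j\in\Z\setminus\{0\}$. Finally, we use Euler's integral, Gauss's summation formula and the connection formula for ${}_2F_1$ \cite[Theorems~2.2.1, 2.2.2 and Corollary~2.3.3]{AAR}. The cases required are written out in \eqref{eq:Fn}, \eqref{eq:product} and \eqref{eq:connection}, respectively.

Section~2 derives the factorial series for the gamma ratio, and Section~3 completes the proof of the theorem. Section~4, which is not needed for that proof, concerns small scaling factors.

\section{The gamma ratio as a factorial series}

Fix $\kappa>1$. Let $\F_\kappa$ consist of the functions on the half-plane $\Re x\ge\kappa$ that have the form
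$$
f(x)=\sum_{n=0}^{\infty}\frac{c_n}{(x)_n},\qquad\text{where}\quad
\|f\|:=\sum_{n=0}^{\infty}\frac{|c_n|}{(\kappa)_n}<\infty.
$$
Since $|x+j|\ge\kappa+j$ for $j\ge0$, we have
\begin{equation}\label{eq:tail}
\sum_{n=N}^{\infty}\left|\frac{c_n}{(x)_n}\right|\le\frac{(\kappa)_N}{|(x)_N|}\|f\|,\qquad N=0,1,\ldots
\end{equation}
Letting $x\to+\infty$ shows that $f$ determines $c_0,c_1,\ldots$ in turn. Thus $\F_\kappa$ is a weighted $\ell^1$ space, and in particular it is complete. The case $N=0$ shows that convergence in norm implies pointwise convergence.

\begin{lemma}\label{lm:algebra}
If $f,h\in\F_\kappa$, then $fh\in\F_\kappa$ and $e^f\in\F_\kappa$.
\end{lemma}
\textbf{Proof.} By Gauss's summation formula,
\begin{equation}\label{eq:product}
\frac{1}{(x)_m(x)_n}=\frac{{}_2F_1(m,n;x+m+n;1)}{(x)_{m+n}}
=\sum_{k=0}^{\infty}\frac{(m)_k(n)_k}{k!}\,\frac{1}{(x)_{m+n+k}}.
\end{equation}
The coefficients are nonnegative, so the norm of this function equals its value $1/[(\kappa)_m(\kappa)_n]$ at $x=\kappa$. Multiplying the series for $f$ and $h$ term by term therefore gives $fh\in\F_\kappa$ and $\|fh\|\le\|f\|\,\|h\|$. It follows that $\sum_nf^n/n!$ converges in norm. $\hfill\square$

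\medskip

The next lemma is the only place where the size of a scaling factor matters.

\begin{lemma}\label{lm:single}
Suppose $A\ge1/6$ and $c\in\C$. Then $1/E_c(Ax)\in\F_\kappa$. If $A\kappa+\Re c>0$, then also $E_c(Ax)\in\F_\kappa$.
\end{lemma}
\textbf{Proof.} Assume first that $A\kappa+\Re c>0$, and choose $\beta$ with $\max(1,-\Re c/A)<\beta<\kappa$. The substitution $e^{-Au}=1-w$ in \eqref{eq:Binet} gives $E_c(Ax)=e^{f(x)}$ for $\Re x\ge\kappa$, where
$$
f(x)=\int_0^1(1-w)^{x-1}\phi(w)\,dw,\qquad
\phi(w)=\frac1AK_c\left(-\frac{\log(1-w)}{A}\right)=\sum_{n=0}^{\infty}\phi_nw^n.
$$
We claim that $\phi_n=\Oh(n^{\beta-1})$.

At a pole of $\phi$ we have $|1-w|=1$ and $|\arg(1-w)|\ge2\pi A$. On the other hand, $|1-w|=1$ and $|w|\le1$ force $|\arg(1-w)|\le\pi/3$. Hence for $A>1/6$ the function $\phi$ is holomorphic at each point $w\ne1$ of the closed unit disk. As $w\to1$ in this disk, $\Re u\to+\infty$ while $\Im u$ stays bounded, so that $\phi(w)=\Oh(1+|1-w|^{\Re c/A})$. Consequently $|\phi(w)|\le C|1-w|^{-\beta}$ for $|w|<1$. On the circle $w=(1-1/n)e^{i\theta}$, $n\ge2$, $|\theta|\le\pi$, we have $|w|^{-n}\le4$ and $|1-w|\ge(1/n+|\theta|)/3$. As $\beta>1$, Cauchy's formula yields
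$$
|\phi_n|\le C\int_0^{\pi}(1/n+\theta)^{-\beta}d\theta\le Cn^{\beta-1}.
$$
For $A=1/6$ there are two simple poles $w=e^{\pm i\pi/3}$. Their principal parts have bounded Taylor coefficients, and the same argument applies once they are subtracted. This proves the claim.

Now $\int_0^1(1-w)^{x-1}w^ndw=n!/(x)_{n+1}$ and $n!/(\kappa)_{n+1}=\Oh(n^{-\kappa})$. Since $\beta<\kappa$, the series $\sum_n|\phi_n|\,n!/(\kappa)_{n+1}$ converges. This permits termwise integration and shows that
$$
f(x)=\sum_{n=0}^{\infty}\frac{n!\,\phi_n}{(x)_{n+1}}\in\F_\kappa.
$$
By Lemma~\ref{lm:algebra}, both $E_c(Ax)=e^{f(x)}$ and $1/E_c(Ax)=e^{-f(x)}$ belong to $\F_\kappa$.

For arbitrary $c$ use the identity
$$
\frac{1}{E_c(Ax)}=\left(1+\frac{c}{Ax}\right)\frac{1}{E_{c+1}(Ax)}.
$$
The factor in parentheses lies in $\F_\kappa$, and finitely many such steps lead to the case already treated. $\hfill\square$

\medskip

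From now on $\sigma$ is any positive number such that $\lambda:=\mu+\sigma$ has positive real part, and
$$
g(s)=\frac{\rho^s\,\Gamma(\A s+\a)}{\Gamma(\B s+\b)\Gamma(s+\sigma)}.
$$
We recall the coefficients used in \cite{KP}, where $\lambda$ is written $\mu_\sigma$. Put
\begin{align*}
q_m&=\frac{(-1)^{m+1}}{m+1}\biggl[\sum_{k=1}^{p}\frac{\Be_{m+1}(a_k)}{A_k^m}-\sum_{j=1}^{q}\frac{\Be_{m+1}(b_j)}{B_j^m}-\Be_{m+1}(\sigma)\biggr],
\\
q_m^0&=q_m+\frac{(-1)^{m+1}}{m+1}\bigl[\Be_{m+1}(\lambda)-\Be_{m+1}(1)\bigr].
\end{align*}
Let $l_0=1$ and $rl_r=\sum_{m=1}^{r}q_ml_{r-m}$. Equivalently, $\sum_rl_rt^r=\exp\sum_mq_mt^m/m$ as formal series. Define $l_r^0$ from $q_m^0$ in the same way. For $\Delta=-1$, Stirling's series \eqref{eq:Stirling} then says that, as $s\to+\infty$,
\begin{equation}\label{eq:gasymp}
g(s)\sim\nu\sum_{r=0}^{\infty}l_rs^{-\lambda-r},\qquad
g(s)\frac{\Gamma(s+\lambda)}{\Gamma(s+1)}\sim\nu\sum_{r=0}^{\infty}l_r^0s^{-1-r}.
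\end{equation}
Let the non-central Stirling numbers be given by $(x+\lambda)_n=\sum_rS_\lambda(n,r)x^r$. The numbers called $V_n(0)$ in \cite{KP} are
\begin{equation}\label{eq:Vn}
V_n=\nu\sum_{r+k=n}\frac{(-1)^kl_r}{k!\,\Gamma(r+\lambda)}\Be_k^{(n+\lambda)}(0)
=\frac{\nu}{\Gamma(n+\lambda)}\sum_{r=0}^{n}l_r^0S_\lambda(n,r).
\end{equation}
That the two expressions agree will come out of the next proof.

\begin{lemma}\label{lm:ratio}
Suppose $\Delta=-1$, $\A,\B\ge1/6$ and $\alpha>0$. Then
\begin{equation}\label{eq:summable}
\sum_{n=0}^{\infty}\frac{|V_n|}{n+1}<\infty,
\end{equation}
and for $\Re s\ge0$
\begin{equation}\label{eq:gseries}
g(s)=\sum_{n=0}^{\infty}V_n\frac{\Gamma(\lambda+n)\Gamma(s+1)}{\Gamma(s+\lambda+n+1)}
=\sum_{n=0}^{\infty}V_n\int_0^1t^s(1-t)^{\lambda+n-1}dt.
\end{equation}
\end{lemma}
\textbf{Proof.} Put $x=s+\lambda+1$ and $\kappa=\Re\lambda+1>1$, so that $\Re s\ge0$ means $\Re x\ge\kappa$. Consider
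$$
G(x)=g(s)\frac{\Gamma(s+\lambda+1)}{\Gamma(s+1)}.
$$
Each gamma function occurring in $G$ has the form
$$
\Gamma(As+a)=\sqrt{2\pi}\,(Ax)^{As+a-1/2}e^{-Ax}E_c(Ax),\qquad A\ge1/6,\quad c=a-A(\lambda+1).
$$
Here $A\kappa+\Re c=\Re a$, which is positive for each factor of the numerator. Insert these expressions in $G$. The exponentials and the powers of $x$ cancel, because $\Delta=-1$ and $\lambda=\mu+\sigma$. The powers of $2\pi$ and of the scaling factors combine to $\nu\rho^{-s}$. Hence $G$ is $\nu$ times a product of factors $E_c(Ax)^{\pm1}$, each of which lies in $\F_\kappa$ by Lemma~\ref{lm:single}. By Lemma~\ref{lm:algebra},
$$
G(x)=\sum_{n=0}^{\infty}\frac{c_n}{(s+\lambda+1)_n},\qquad\sum_{n=0}^{\infty}\frac{|c_n|}{(\kappa)_n}<\infty.
$$
Since $(\kappa)_n\sim n|\Gamma(\lambda+n)|/\Gamma(\kappa)$, this gives \eqref{eq:summable} and \eqref{eq:gseries} with $c_n/\Gamma(\lambda+n)$ in place of $V_n$.

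It remains to identify $c_n$. For fixed $n$ and $s\to+\infty$, the bound \eqref{eq:tail} with $N=n+1$ gives
$$
g(s)\frac{\Gamma(s+\lambda+n)}{\Gamma(s+1)}=\sum_{j=0}^{\infty}c_j\frac{(s+\lambda)_n}{(s+\lambda)_{j+1}}
=(\text{a polynomial in }s)+\frac{c_n}{s}+\Oh(s^{-2}).
$$
So $c_n$ is the coefficient of $s^{-1}$ in the asymptotic expansion of the left side. Multiplying the first series in \eqref{eq:gasymp} by \eqref{eq:TE} with $\gamma=\lambda+n$, or the second by $(s+\lambda)_n$, we find
$$
c_n=\nu\sum_{r+k=n}(-1)^kl_r\binom{\lambda+n-1}{k}\Be_k^{(n+\lambda)}(0)=\nu\sum_{r=0}^{n}l_r^0S_\lambda(n,r).
$$
Division by $\Gamma(\lambda+n)$ gives both expressions in \eqref{eq:Vn}. $\hfill\square$

\section{The expansion near the singular point}

We can now prove \cite[Theorem~2]{KP}, with $\A,\B>1/6$ relaxed to $\A,\B\ge1/6$.

\begin{theorem}\label{th:main}
Let $\Delta=-1$, $\A,\B\ge1/6$, $\alpha>0$ and $\mu\notin\Z$. Take any $\sigma>0$ with $\Re(\mu+\sigma)>0$ and define $V_n$ by \eqref{eq:Vn}. Then ${}_p\Psi_q(\rho z)$ continues analytically to $\C\setminus[1,\infty)$, and at the points of this domain with $|1-z|<1/2$
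\begin{equation}\label{eq:main}
{}_p\Psi_q(\rho z)=(1-z)^{\mu}\sum_{m=0}^{\infty}R_m(1-z)^m+\sum_{m=0}^{\infty}W_m(1-z)^m,
\end{equation}
where
\begin{align}
R_m&=-\frac{\pi\Gamma(m+\mu+\sigma)}{\sin(\pi\mu)}\sum_{n=0}^{m}\frac{(-1)^nV_n}{\Gamma(\mu+n+1)(m-n)!},\label{eq:Rm}
\\
W_m&=(-1)^m\Gamma(\sigma+m)\sum_{n=0}^{\infty}\frac{\Gamma(\mu+n-m)}{\Gamma(\mu+n+1)}V_n.\label{eq:Wm}
\end{align}
Both power series in \eqref{eq:main} converge in the whole disk $|1-z|<1/2$, and the series \eqref{eq:Wm} converges absolutely.
\end{theorem}
\textbf{Proof.} For $z\in\C\setminus[1,\infty)$ consider Euler's integrals
\begin{equation}\label{eq:Fn}
F_n(z)=\Gamma(\sigma)\int_0^1\frac{(1-t)^{\lambda+n-1}}{(1-tz)^{\sigma}}dt
=\frac{\Gamma(\sigma)}{\lambda+n}\,{}_2F_1(1,\sigma;\lambda+n+1;z).
\end{equation}
On compact subsets of the cut plane $|F_n(z)|\le C/(n+1)$, so $\sum_nV_nF_n$ converges uniformly on them by \eqref{eq:summable}. According to \eqref{eq:gseries}, the $k$-th derivative of the sum at $z=0$ is $\Gamma(\sigma+k)g(k)=\rho^k\Gamma(\A k+\a)/\Gamma(\B k+\b)$. Therefore
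\begin{equation}\label{eq:PsiF}
{}_p\Psi_q(\rho z)=\sum_{n=0}^{\infty}V_nF_n(z),
\end{equation}
and this formula provides the analytic continuation.

Let $w=1-z$, $|w|<1$. As $\mu+n\notin\Z$, the connection formula for ${}_2F_1$ gives
\begin{equation}\label{eq:connection}
\begin{split}
F_n(z)&=\Gamma(-\mu-n)\Gamma(\lambda+n)\frac{w^{\mu+n}}{(1-w)^{\lambda+n}}
+\frac{\Gamma(\sigma)}{\mu+n}\,{}_2F_1(1,\sigma;1-\mu-n;w)
\\
&=w^{\mu}\sum_{m=n}^{\infty}P_{n,m}w^m+\sum_{m=0}^{\infty}Q_{n,m}w^m,
\end{split}
\end{equation}
where
$$
P_{n,m}=\frac{\Gamma(-\mu-n)\Gamma(\lambda+m)}{(m-n)!},\qquad
Q_{n,m}=\frac{(-1)^m\Gamma(\sigma+m)}{(\mu+n)(\mu+n-1)\cdots(\mu+n-m)}.
$$
By the reflection formula, $\Gamma(-\mu-n)=(-1)^{n+1}\pi/[\sin(\pi\mu)\Gamma(\mu+n+1)]$. Thus \eqref{eq:Rm} and \eqref{eq:Wm} read $R_m=\sum_{n\le m}V_nP_{n,m}$ and $W_m=\sum_nV_nQ_{n,m}$. We will show that, for some $C$ and $d$ independent of $m$,
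\begin{equation}\label{eq:bound}
\sum_{n=0}^{m}|V_nP_{n,m}|+\sum_{n=0}^{\infty}|V_nQ_{n,m}|\le C(m+1)^d\,2^m.
\end{equation}
The double series obtained by inserting \eqref{eq:connection} in \eqref{eq:PsiF} then converge absolutely for $|w|<1/2$, and summing first over $n$ proves all remaining assertions.

For the first sum in \eqref{eq:bound} write
$$
V_nP_{n,m}=\binom{m}{n}\cdot V_n\cdot n!\,\Gamma(-\mu-n)\cdot\frac{\Gamma(\lambda+m)}{m!}.
$$
The last three factors grow at most polynomially, by \eqref{eq:summable}, the reflection formula and \eqref{eq:TE}. The binomial coefficients add up to $2^m$.

For the second sum note that $|\mu+n|^{-1}\le C/(n+1)$, which together with \eqref{eq:summable} settles $m=0$. For $m\ge1$ arrange the numbers $\mu+n-1,\ldots,\mu+n-m$ by increasing modulus. The first has modulus at least $\operatorname{dist}(\mu,\Z)>0$. The $(j+1)$-th has modulus at least $j/2$, since among any $j+1$ of these numbers two differ by at least $j$. Hence
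$$
|Q_{n,m}|\le\frac{C}{n+1}\cdot\frac{2^m\,\Gamma(\sigma+m)}{(m-1)!},
$$
and \eqref{eq:summable} completes the proof of \eqref{eq:bound}. $\hfill\square$

\medskip

\textbf{Remark.} The condition $\mu\notin\Z$ played no part in \eqref{eq:summable} and \eqref{eq:PsiF}. These two facts are all that the treatment of the logarithmic cases in \cite[Section~3]{KP} requires of the numbers $V_n$, so the $H$ function can be avoided there as well.

\section{Small scaling factors and open problems}

Karp and Prilepkina asked for an expansion when $\min(\A,\B)<1/6$ \cite[Open problem~1]{KP}. They suggested a rescaling, which also appears in \cite{Karp}. If the resulting integral is split in two, the preceding arguments give an answer for $\alpha>0$ and $\mu\notin\Z$.

\begin{theorem}\label{th:small}
Let $\Delta=-1$, $\alpha>0$ and $\mu\notin\Z$, with arbitrary $\A,\B>0$. Then there are functions $R$ and $W$, holomorphic in a disk centered at $z=1$, such that ${}_p\Psi_q(\rho z)=(1-z)^{\mu}R(z)+W(z)$ at all points of this disk outside $[1,\infty)$.
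\end{theorem}
\textbf{Proof.} Choose $\omega\ge1$ with $\omega\A,\omega\B\ge1/6$. The first half of the proof of Lemma~\ref{lm:ratio} applies to $g(\omega s)$, with $\nu\omega^{-\lambda}$ in place of $\nu$. It gives an absolutely convergent integral
$$
g(\omega s)=\int_0^1t^s(1-t)^{\lambda-1}\hat v(1-t)\,dt,\qquad\Re s\ge0,
$$
with $\hat v$ holomorphic in the unit disk. Setting $s=k/\omega$ and $t=(1-y)^{\omega}$, we obtain $g(k)=\int_0^1(1-y)^ky^{\lambda-1}v(y)\,dy$, where
$$
v(y)=\omega(1-y)^{\omega-1}\left(\frac{1-(1-y)^{\omega}}{y}\right)^{\lambda-1}\hat v\bigl(1-(1-y)^{\omega}\bigr).
$$
Comparing derivatives at $z=0$ as before, we get the continuation
$$
{}_p\Psi_q(\rho z)=\Gamma(\sigma)\int_0^1\frac{y^{\lambda-1}v(y)\,dy}{(1-z+zy)^{\sigma}},\qquad z\in\C\setminus[1,\infty).
$$
The function $v(y)=\sum_nv_ny^n$ is holomorphic at $0$, so $\sum_n|v_n|\delta^n<\infty$ for some $\delta\in(0,1)$. The contribution of $[\delta,1]$ is holomorphic near $z=1$. For $0<z<1$, the substitution $y=\delta(1-t)$ turns the contribution of $[0,\delta]$ into
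$$
\frac{\delta^{\lambda}}{(1-z+\delta z)^{\sigma}}\sum_{n=0}^{\infty}v_n\delta^nF_n(\zeta),\qquad
\text{where}\quad1-\zeta=\frac{1-z}{1-z+\delta z}.
$$
The proof of \eqref{eq:bound} used no property of $V_n$ other than \eqref{eq:summable}, so it applies to the sequence $v_n\delta^n$. The last series therefore equals $(1-\zeta)^{\mu}R_*(\zeta)+W_*(\zeta)$ near $\zeta=1$, with $R_*$ and $W_*$ holomorphic there. Since $(1-\zeta)/(1-z)$ is holomorphic and positive at $z=1$, the claim holds for real $z<1$ close to $1$. It extends to the slit disk by the identity theorem. $\hfill\square$

\medskip

The radius $1/2$ in Theorem~\ref{th:main} comes from the factor $2^m$ in \eqref{eq:bound}. That estimate takes no account of cancellation in \eqref{eq:Rm} and \eqref{eq:Wm}, and it does not decide whether the two power series converge for $|1-z|<1$, as expected in \cite[Conjecture~1]{KP}.

\end{document}
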